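\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AT}{The Annihilator Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Faltings' annihilator theorem without Cousin complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawasaki's result that Faltings' annihilator
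theorem is valid over a universally catenary Noetherian ring whose local
rings have Cohen-Macaulay formal fibers and whose finitely generated
algebras have open Cohen-Macaulay loci. The proof uses only textbook
results, and it also yields the uniform version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative Noetherian ring, not necessarily of finite
dimension. We write $H_Z^{<n}(M)$ for $\bigoplus_{i<n} H_Z^i(M)$, and the
zero module has depth~$\infty$. Our subject is the following assertion
about~$A$, formulated by Faltings~\cite{F2}.

\begin{AT}
For every finitely generated $A$-module $M$, every integer~$n$ and all
subsets $Y, Z \subset \spec A$ stable under specialization, the two
conditions below are equivalent.
\begin{itemize}
\item[(1)] If $\fq \subset \fp$ are primes with $\fq \notin Y$ and
  $\fp \in Z$, then $\height \fp/\fq + \depth M_\fq \geq n$.
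\item[(2)] Some ideal $\fb$ with $V(\fb) \subset Y$ annihilates
  $H_Z^{<n}(M)$.
\end{itemize}
\end{AT}

Faltings~\cite{F1} established it for quotients of regular rings and for
rings with a dualizing complex. After further work, such as
\cite{BRS,KS,R}, Kawasaki~\cite[Theorem~1.1]{K1} obtained the following.

\begin{thm} \label{thm:main}
Suppose that
\begin{itemize}
\item[(C1)] $A$ is universally catenary\textup;
\item[(C2)] $A_\fp$ has Cohen-Macaulay formal fibers for every
  prime~$\fp$\textup; and
\item[(C3)] every finitely generated $A$-algebra has open Cohen-Macaulay
  locus.
\end{itemize}
Then the annihilator theorem is valid over~$A$.
\end{thm}

The difficulty is to find one annihilator that serves at infinitely many
primes. Kawasaki takes it from his finiteness theorem for the cohomology of
Cousin complexes, the subject of the separate paper~\cite{K2}. He then
reaches arbitrary modules by a double induction on supports and associated
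primes. Takahashi's extension to complexes~\cite{T} invokes
Theorem~\ref{thm:main}, so it also rests on~\cite{K2}.

We prove Theorem~\ref{thm:main} directly. At a single prime $P$, local
duality provides an annihilator~$\fa$. We show that a power of $\fa$ still
works on a dense open subset of~$V(P)$, and Noetherian induction does the
rest. The passage from $P$ to an open set depends on one remark. Suppose
that $y \in \fa$ and that each element of a module $H$ is killed by a power
of~$y$. Then
\[
  \fa^k (0 :_H y^{k+1}) = 0 \quad\text{implies}\quad \fa^k H = 0.
\]
To bound the local cohomology of a module $N$ on which $y$ is regular, it
is therefore enough to study the single quotient $N/y^{k+1}N$. Our exponents
do not depend on the module, so $k$ can be fixed before the quotient is
formed.

Several ingredients have earlier sources. The two lemmas of
Section~\ref{sec:prelim} are essentially known. Cutting a module by an
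element that annihilates its local cohomology is a standard device, used
in~\cite{K1} as well. The closest precedent we know for the remark above is
in Zhou's work on excellent rings of dimension at most five. In
\cite[Lemma~4.5]{Z} he lifts annihilators from the quotients by
\emph{all} powers of a parameter, and he combines this with a theorem of
Goto \cite[Proposition~4.2]{Z} by which one power decides whether all these
quotients are Cohen-Macaulay.

The proof also gives Kawasaki's uniform statements
\cite[Theorem~3.1 and Corollary~3.2]{K1}. In the last section we observe
that it does not need (C3) when $Z$ is closed.

\section{Preliminaries} \label{sec:prelim}

From now on $M$ is a finitely generated $A$-module, and $Y$, $Z$ are subsets
of $\spec A$ stable under specialization, that is, unions of closed sets.
The functors $H_Z^i$ are the right derived functors of
$H_Z^0(N) = \{x \in N \mid \supp Ax \subset Z\}$, and
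$H_\fa^i = H_{V(\fa)}^i$. For $f \in A$ we have the following.
\begin{itemize}
\item[(L1)] If $Z \subset V(f)$, each element of $H_Z^i(M)$ is killed by a
  power of~$f$.
\item[(L2)] The localization $H_Z^i(M)_f$ depends only on
  $Z \setminus V(f)$. It vanishes if $i < \depth M_\fp$ for all
  $\fp \in Z \setminus V(f)$.
\item[(L3)] The sequence
  $H_{Z \cap V(f)}^i(M) \to H_Z^i(M) \to H_Z^i(M)_f$ is exact.
\end{itemize}
All three can be read off from a minimal injective resolution of~$M$. Its
terms are direct sums of injective hulls $E(A/\fp)$, and $E(A/\fp)$ does not
occur in degrees below $\depth M_\fp$. The functor $H_Z^0$ keeps the
summands with $\fp \in Z$, and inverting $f$ keeps those with
$f \notin \fp$.

Besides Cohen's structure theorem and the depth sensitivity of the Koszul
complex \cite[Theorems 29.4 and 16.8]{M}, we quote three classical results.
\begin{itemize}
\item \emph{Local duality} \cite[Section~11.2]{BS}. If $(S,\mathfrak n)$ is
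  a regular local ring and $N$ is a finitely generated $S$-module, then
  $H_{\mathfrak n}^i(N)$ is the Matlis dual of $\ext_S^{\dim S-i}(N,S)$.
  In particular, the two modules have the same annihilator.
\item \emph{The depth formula} \cite[Theorem~23.3]{M}. If
  $(R,\mathfrak m) \to R'$ is a flat local map of Noetherian local rings
  and $N$ is a finitely generated $R$-module, then
  $\depth (N \otimes_R R') = \depth N + \depth R'/\mathfrak m R'$.
\item \emph{Ratliff's theorem} \cite[Theorem~31.7]{M}. The completion of a
  universally catenary Noetherian local domain is equidimensional.
\end{itemize}

\begin{dfn}
For a prime $P$ and an integer $m \geq 0$, set
\[
  \fa(M,P,m) = \ann_A H_{PA_P}^{<m}(M_P).
\]
\end{dfn}

This ideal equals $A$ if $\depth M_P \geq m$, and it is contained in $P$
otherwise. Part~(1) of the next lemma is essentially the description of
pseudo-supports by Brodmann and Sharp~\cite{BS2}. Part~(2) is a variant of
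Schenzel's results on cohomological annihilators~\cite{S}.

\begin{lem} \label{lem:local}
Suppose that \textup{(C1)} and \textup{(C2)} hold. Put $\fa = \fa(M,P,m)$
and
\[
  T = \{\fq \in \spec A \mid
        \fq \subset P,\ \height P/\fq + \depth M_\fq < m\}.
\]
Then
\begin{itemize}
\item[(1)] $V(\fa) = \bigcup_{\fq \in T} V(\fq)$\textup;
\item[(2)] $\fa^m H_\fa^0(M)_P = 0$.
\end{itemize}
\end{lem}

\begin{proof}
The ideal $\fa$ is contracted from $A_P$, so its minimal primes are
contained in~$P$. We may therefore suppose that $A$ is local with maximal
ideal~$P$. Write its completion $B$ as a quotient of a regular local
ring~$S$, put $\widehat M = M \otimes_A B$, and consider the finitely
generated $B$-module
\[
  D = \bigoplus_{j > \dim S - m} \ext_S^j(\widehat M, S).
\]
Let $Q \in \spec B$. The localization of $S$ at the preimage of $Q$ has
dimension $\dim S - \dim B/Q$, and local duality over this ring gives
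\begin{equation} \label{eq:dual}
  \ann_{B_Q} D_Q = \ann_{B_Q} H_{QB_Q}^{<m-\dim B/Q}(\widehat M_Q).
\end{equation}
Taking $Q$ maximal, we get $\fa = \ann_A D$.

(1) Let $Q \in \spec B$ and $\fq = Q \cap A$. Then
\begin{align*}
  \dim B/Q + \depth \widehat M_Q
    &= \dim B/Q + \dim B_Q/\fq B_Q + \depth M_\fq \\
    &= \dim A/\fq + \depth M_\fq.
\end{align*}
The first equality is the depth formula combined with (C2). The second
holds because $B/\fq B$ is catenary and, by (C1) and Ratliff's theorem,
equidimensional. By \eqref{eq:dual}, we conclude that $Q \in \supp D$ if and
only if $\fq \in T$. Every prime of $A$ is contracted from~$B$, so every
member of $T$ contains $\ann_A D = \fa$. Conversely, $\sqrt\fa$ is the
intersection of the contractions of the finitely many minimal primes of
$\supp D$, and these contractions belong to~$T$.

(2) Let $L$ be a non-zero $B$-submodule of $\widehat M$ with $\dim L < m$.
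If $Q$ is minimal in $\supp L$, then
$L_Q \subset H_{QB_Q}^0(\widehat M_Q)$ and $0 < m - \dim B/Q$, so
$\fa L_Q = 0$ by \eqref{eq:dual}. Hence $\fa L$ is zero or has smaller
dimension than~$L$. Repeating this, we get $\fa^m L = 0$. By~(1), the
submodule $H_\fa^0(M) \otimes_A B$ is zero or has dimension less than~$m$.
So $\fa^m$ kills it, and hence kills $H_\fa^0(M)$.
\end{proof}

The second lemma goes back to Grothendieck \cite[Section~6.10]{EGA}.

\begin{lem} \label{lem:depth}
For each prime $P$ there is $f \in A \setminus P$ such that
\[
  \depth M_\fp \geq \depth M_P + \depth (A/P)_\fp
  \quad\text{for all } \fp \in V(P) \setminus V(f).
\]
\end{lem}

\begin{proof}
Let $\mathbf x$ be a finite sequence generating~$P$. The Koszul cohomology
modules $H^j(\mathbf x; M)$ are finitely generated over the domain $A/P$, so
there is $f \notin P$ such that all $H^j(\mathbf x; M)_f$ are free over
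$(A/P)_f$. Those with $j < \depth M_P$ vanish at~$P$ and hence are zero.

Let $\fp \in V(P) \setminus V(f)$, and let $\mathbf z = z_1, \dots, z_t$ be a
maximal $(A/P)_\fp$-regular sequence in $\fp A_\fp$. It is regular on every
non-zero free $(A/P)_\fp$-module. Adjoining the $z_l$ one at a time, we get
\[
  H^{j+t}(\mathbf x, \mathbf z; M_\fp) \cong
  H^j(\mathbf x; M_\fp)/\mathbf z H^j(\mathbf x; M_\fp)
  \quad\text{for all } j \in \mathbb Z
\]
from the long exact sequences of Koszul cohomology. This module is zero for
$j < \depth M_P$. Depth sensitivity gives
$\depth M_\fp \geq \depth M_P + t$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

For a prime $P$ and a non-empty $Z \subset V(P)$, write
\[
  c(P,Z) = \min\{\height \fp/P \mid \fp \in Z\}.
\]
Define integers $e_m$ by $e_0 = 0$ and $e_m = m + (2m+2)e_{m-1}$. The zeroth
power of an ideal is~$A$. Below, (1) and (2) are the two conditions of the
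annihilator theorem. We prove (1)${}\Rightarrow{}$(2) in a uniform form.

\begin{thm} \label{thm:uniform}
Suppose that \textup{(C1)}--\textup{(C3)} hold. There is a finite set
$\mathcal B$ of ideals, depending only on~$M$, such that whenever $(Y,Z,n)$
satisfies \textup{(1)}, condition \textup{(2)} holds with some
$\fb \in \mathcal B$.
\end{thm}

The main step is the passage from a prime $P$ to an open subset of $V(P)$.

\begin{lem} \label{lem:spread}
Suppose that \textup{(C1)}--\textup{(C3)} hold. Let $P$ be a prime,
$m \geq 0$ and $\fa = \fa(M,P,m)$. Then there is $f \in A \setminus P$ such
that
\[
  \fa^{e_m} H_Z^{<m+c(P,Z)}(M)_f = 0
  \quad\text{for every non-empty } Z \subset V(P).
\]
\end{lem}

\begin{proof}
We use induction on~$m$, for all $M$ at once. Note that the conclusion
persists when $f$ is multiplied by an element outside~$P$.

Suppose first that $\depth M_P \geq m$; this covers the case $m = 0$. Take
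$f$ as in Lemma~\ref{lem:depth}. By (C3), we may also arrange that $(A/P)_f$
is Cohen-Macaulay. Then $\depth M_\fp \geq m + \height \fp/P$ for all
$\fp \in V(P) \setminus V(f)$, so $H_Z^{<m+c(P,Z)}(M)_f = 0$ by~(L2).

Now suppose that $\depth M_P < m$, so that $\fa \subset P$. Put
$L = H_\fa^0(M)$ and $N = M/L$. Since $H_\fa^0(N) = 0$, prime avoidance
gives $y \in \fa$ acting injectively on~$N$. Set $k = (2m+2)e_{m-1}$ and
$N' = N/y^{k+1}N$. We have exact sequences
\begin{gather}
  0 \to L \to M \to N \to 0, \label{eq:first} \\
  0 \to N \xrightarrow{\,y^{k+1}\,} N \to N' \to 0. \label{eq:second}
\end{gather}
Lemma~\ref{lem:local}\,(2) says that $\fa^m L_P = 0$. Hence the local
cohomology sequence of \eqref{eq:first} at $P$ gives
$\fa^{m+1} \subset \fa(N,P,m)$, and that of \eqref{eq:second} gives
$\fa^{2m+2} \subset \fa(N',P,m-1)$. By the induction hypothesis for~$N'$,
there is $f \notin P$ such that
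\begin{equation} \label{eq:ind}
  \fa^k H_Z^{<m-1+c(P,Z)}(N')_f = 0
  \quad\text{for every non-empty } Z \subset V(P).
\end{equation}
As $L$ is finitely generated, we may also arrange that $\fa^m L_f = 0$.

Fix such a $Z$ and an integer $i < m + c(P,Z)$, and put $H = H_Z^i(N)_f$. By
\eqref{eq:second}, the module $0 :_H y^{k+1}$ is a quotient of
$H_Z^{i-1}(N')_f$. Thus \eqref{eq:ind} yields
\[
  \fa^k (0 :_H y^{k+1}) = 0.
\]
Because $y^k \in \fa^k$, this forces $0 :_H y^{k+1} = 0 :_H y^k$, and hence
$0 :_H y^t = 0 :_H y^k$ for all $t \geq k$. The union of these submodules is
$H$ by (L1), since $Z \subset V(P) \subset V(y)$. Therefore
$H = 0 :_H y^{k+1}$ and $\fa^k H = 0$. Finally, the exact sequence
$H_Z^i(L)_f \to H_Z^i(M)_f \to H$ shows that $\fa^{m+k} = \fa^{e_m}$ kills
$H_Z^i(M)_f$.
\end{proof}

We now bring in the set~$Y$, still assuming (C1)--(C3).

\begin{claim}
For each prime $P$ there are $f \in A \setminus P$ and a finite set
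$\mathcal C$ of ideals with the following property. If $(Y,Z,n)$ satisfies
\textup{(1)} and $Z \subset V(P)$, then some $\fc \in \mathcal C$ with
$V(\fc) \subset Y$ annihilates $H_Z^{<n}(M)_f$.
\end{claim}

\begin{proof}
Let $h = \height P$. Let $\mathcal C$ consist of
$\fc_m = \fa(M,P,m)^{e_m}$ for $0 \leq m \leq h$, together with
$\fc_\infty = \ann_A M_P$. Choose $f \notin P$ which satisfies
Lemma~\ref{lem:spread} for $0 \leq m \leq h$ and for which
$\fc_\infty M_f = 0$.

If $Z$ is empty, take $\fc_0 = A$. Otherwise choose $\fp \in Z$ with
$\height \fp/P = c(P,Z)$, and put $m = \max\{n - c(P,Z), 0\}$. Let $T$ be as
in Lemma~\ref{lem:local}. If $\fq \in T$, then $m > 0$, and since $A$ is
catenary,
\[
  \height \fp/\fq + \depth M_\fq
  = c(P,Z) + \height P/\fq + \depth M_\fq < c(P,Z) + m = n.
\]
So (1) implies $T \subset Y$. If $m \leq h$, then $V(\fc_m) \subset Y$ by
Lemma~\ref{lem:local}\,(1), and we take~$\fc_m$. If $m > h$, we
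take~$\fc_\infty$. Indeed, each of its minimal primes $\fq$ satisfies
$\fq \subset P$ and $\depth M_\fq = 0$, and so belongs to~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Noetherian induction on closed sets $W \subset \spec A$, we construct a
finite set $\mathcal B(W)$ that works for all triples with $Z \subset W$.
Put $\mathcal B(\emptyset) = \{A\}$.

Let $V(P)$ be an irreducible component of a non-empty~$W$, and take $f$ and
$\mathcal C$ from the claim. After multiplying $f$ by an element outside $P$
that vanishes on the other components, we have
$W \setminus V(f) \subset V(P)$. Since $W \cap V(f) \subsetneq W$, we may put
\[
  \mathcal B(W) =
  \{\fb\fc \mid \fb \in \mathcal B(W \cap V(f)),\ \fc \in \mathcal C\}.
\]
Let $(Y,Z,n)$ satisfy (1), with $Z \subset W$. By (L2) and (L3), there is an
exact sequence
\[
  H_{Z \cap V(f)}^{<n}(M) \to H_Z^{<n}(M) \to H_{Z \cap V(P)}^{<n}(M)_f.
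\]
Condition (1) remains true when $Z$ is made smaller. So the left term is
killed by some $\fb \in \mathcal B(W \cap V(f))$ and the right term by some
$\fc \in \mathcal C$, where $V(\fb), V(\fc) \subset Y$. Then $\fb\fc$ kills
the middle term, and $V(\fb\fc) \subset Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only Faltings' implication (2)${}\Rightarrow{}$(1) remains, and we may
suppose that $n > 0$. Let $\fb$ be as in (2), and let $\fq \subset \fp$ with
$\fq \notin Y$ and $\fp \in Z$. Since $H_Z^0$ preserves injective modules and
$V(\fp) \subset Z$, there is a spectral sequence
$H_\fp^i(H_Z^j(M)) \Rightarrow H_\fp^{i+j}(M)$. It shows that $\fb^n$ kills
$H_\fp^{<n}(M)$, so $\fb^n \subset \fa(M,\fp,n)$. As $\fq$ does not
contain~$\fb$, it does not contain $\fa(M,\fp,n)$. Now
Lemma~\ref{lem:local}\,(1) gives $\height \fp/\fq + \depth M_\fq \geq n$.
\end{proof}

We recover \cite[Theorem~3.1 and Corollary~3.2]{K1}, which extend a theorem
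of Raghavan \cite[Theorem~3.1]{R}.

\begin{cor}
Suppose that \textup{(C1)}--\textup{(C3)} hold. There are primes
$P_1, \dots, P_r$ and an integer $k > 0$, depending only on~$M$, with the
following property. If $(Y,Z,n)$ satisfies \textup{(1)}, then $H_Z^{<n}(M)$
is annihilated by $\prod_{P_j \in Y} P_j^k$. If moreover $Y = V(\fc)$, then
it is annihilated by~$\fc^k$.
\end{cor}

\begin{proof}
Let the $P_j$ be the minimal primes of the members of~$\mathcal B$, and
choose $k$ with $(\sqrt\fb)^k \subset \fb$ for all $\fb \in \mathcal B$. Each
of the two ideals in the statement lies in every $\fb \in \mathcal B$ with
$V(\fb) \subset Y$.
\end{proof}

\section{The case of closed supports}

Condition (C3) was used only once, in the case $\depth M_P \geq m$ of
Lemma~\ref{lem:spread}. This leads to the following variant of
Theorem~\ref{thm:main}.

\begin{thm}
Suppose that \textup{(C1)} and \textup{(C2)} hold and that $Z$ is closed.
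Then conditions \textup{(1)} and \textup{(2)} of the annihilator theorem are
equivalent.
\end{thm}

\begin{proof}
The proof of (2)${}\Rightarrow{}$(1) did not use (C3). For the converse,
note that $c(P,V(P)) = 0$. If $\depth M_P \geq m$, then
Lemma~\ref{lem:depth} and (L2) alone give $f \notin P$ with
$H_P^{<m}(M)_f = 0$. The inductive step of Lemma~\ref{lem:spread} does not
change~$Z$. Hence that lemma and the claim hold for $Z = V(P)$ without (C3).

Now run the induction in the proof of Theorem~\ref{thm:uniform} only for
triples with $Z = W$. The supports that occur are $W \cap V(P) = V(P)$, which
we have just treated, and the smaller closed set $W \cap V(f)$, to which the
induction hypothesis applies.
\end{proof}

\end{document}
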